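\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cram}{\xrightarrow{\mathrm{c\text{-}ram}}}
\renewcommand{\Pr}{\mathbb{P}}

\title{A short proof of the constrained Ramsey threshold for stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge3$ and let $H$ be a graph containing a cycle. Behague, Hancock, Hyde, Letzter and Morrison proved the $0$-statement that locates at $n^{-1/m_2(H)}$ the threshold for every edge-colouring of $G(n,p)$ to contain a monochromatic $K_{1,k}$ or a rainbow $H$. We give a short, self-contained proof of their result, including the exceptional case of $K_{1,3}$ and a triangle. One first moment calculation serves for all $H$, and the colourings are found by examining the degrees in a minimal counterexample.
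\end{abstract}

\section{Introduction}

Given graphs $G$, $H_1$ and $H_2$, write $G\cram(H_1,H_2)$ if, however the edges of $G$ are coloured, some copy of $H_1$ is monochromatic or some copy of $H_2$ is \emph{rainbow}, meaning that no two of its edges share a colour. The number of colours is unrestricted. This is the \emph{constrained Ramsey property}, and we are concerned with its threshold in the binomial random graph $G(n,p)$. We write w.h.p.\ for `with probability tending to $1$ as $n\to\infty$'.

The threshold is governed by the following densities, the second of which we need only when $H$ contains a cycle:
\[
m(G):=\max_{J\subseteq G,\ v(J)\ge1}\frac{e(J)}{v(J)},
\qquad
m_2(H):=\max_{J\subseteq H,\ v(J)\ge3}\frac{e(J)-1}{v(J)-2}.
\]
For such $H$ we have $m_2(H)>1$. We call $H$ \emph{strictly $2$-balanced} if the second maximum is attained only by $J=H$. In general, any minimal $J$ attaining it is strictly $2$-balanced and has $m_2(J)=m_2(H)$. If $K_3$ is the only strictly $2$-balanced subgraph $J$ of $H$ with $m_2(J)=m_2(H)$, we call $H$ \emph{exceptional}; then $m_2(H)=2$.

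The property can hold only if $H_1$ is a star or $H_2$ is a forest. Forests $H_2$ were treated by Collares, Kohayakawa, Moreira and Mota~\cite{ckmm}. For stars, the $1$-statement is due to Kohayakawa, Konstadinidis and Mota.

\begin{theorem}[{\cite[Theorem~2.2]{kkm}}]\label{thm:one}
For every $k\ge2$ and every graph $H$ containing a cycle, there is $C>0$ such that w.h.p.\ $G(n,p)\cram(K_{1,k},H)$ whenever $p\ge Cn^{-1/m_2(H)}$.
\end{theorem}

Behague, Hancock, Hyde, Letzter and Morrison~\cite{bhhlm} supplied the matching $0$-statements for $k\ge3$, and so obtained the next two theorems (their Theorems~1.3 and~1.4).

\begin{theorem}\label{thm:main}
Let $k\ge3$ and let $H$ contain a cycle. If $k\ge4$ or $H$ is not exceptional, then there are $c,C>0$ with
\[
\lim_{n\to\infty}\Pr\big[G(n,p)\cram(K_{1,k},H)\big]=
\begin{cases}
0&\text{if }p\le cn^{-1/m_2(H)},\\
1&\text{if }p\ge Cn^{-1/m_2(H)}.
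\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:triangle}
If $H$ is exceptional, then there is $C>0$ with
\[
\lim_{n\to\infty}\Pr\big[G(n,p)\cram(K_{1,3},H)\big]=
\begin{cases}
0&\text{if }p=o(n^{-1/2}),\\
1&\text{if }p\ge Cn^{-1/2}.
\end{cases}
\]
Furthermore, $\liminf_{n\to\infty}\Pr\big[G(n,cn^{-1/2})\cram(K_{1,3},K_3)\big]>0$ for every $c>0$.
\end{theorem}

The proof in~\cite{bhhlm} has two branches. For strictly $2$-balanced $H\ne K_3$, it imports a structure theorem for `$H$-blocks' and a colouring lemma from Nenadov, Person, \v{S}kori\'c and Steger~\cite{npss}, and treats $C_4$ separately. For $K_3$, it enumerates `minimal triangle sequences' and then builds two colourings vertex by vertex, through a long list of cases.

We give a shorter proof that uses no result from~\cite{bhhlm} or~\cite{npss}. As in~\cite{bhhlm}, the $1$-statements are quoted from Theorem~\ref{thm:one}. The $0$-statements are proved from scratch, apart from two textbook facts: Hall's theorem and Petersen's $2$-factor theorem.

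The main simplification comes from letting two adjacent vertices use the same colours (Lemma~\ref{lem:degrees}). This shows that a minimal graph with the property for $(K_{1,3},H)$ has density greater than $\delta(H)-1/3$. An orientation argument then deals with all $H\ne K_3$ at once, including $C_4$ and $K_4$. For $K_3$, the same lemma confines the whole difficulty to three vertices, and one red and blue pattern colours the edges at those vertices.

Several ingredients are borrowed. The probabilistic step, Lemma~\ref{lem:random}, is a variant of the Probabilistic Lemma of Kuperwasser and Samotij~\cite{ks}, and we use their exploration and encoding. We stop the exploration earlier, which removes their logarithmic cut-off and also covers $p=o(n^{-1/m_2(H)})$. Pairing up the edges at a vertex of small degree, and the out-edges in an orientation, are devices of Nenadov, Steger and Stojakovi\'c~\cite{nss} (see also~\cite{npss}). From~\cite{bhhlm} we take the idea of looking for adjacent vertices of small degree, used there for proper colourings, as well as the ordering of vertices along triangles and the graph in Lemma~\ref{lem:tight}.

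\subsection*{Organisation}
Section~\ref{sec:reduction} reduces the $0$-statements to colouring statements for sparse graphs. Section~\ref{sec:colouring} proves these and deduces Theorems~\ref{thm:main} and~\ref{thm:triangle}. Section~\ref{sec:conclusion} comments on the case $k=2$.

\section{Reduction to colouring statements}\label{sec:reduction}

Throughout this section, $H$ is strictly $2$-balanced and contains a cycle. Write $h=v(H)$, $q=e(H)$ and $m=m_2(H)=(q-1)/(h-2)$. For a graph $S$, put
\[
f(S):=m\,v(S)-e(S),
\]
which is an integer multiple of $1/(h-2)$. As $H$ is strictly $2$-balanced, every $J\subseteq H$ with an edge satisfies
\begin{equation}\label{eq:balanced}
f(J)\ge f(H)=2m-1,\quad\text{with equality only if $J\cong K_2$ or $J=H$.}
\end{equation}
For any vertex $x$ of $H$, the graph $H-x$ has an edge and $f(H-x)=f(H)-m+\deg(x)$. Hence
\begin{equation}\label{eq:delta}
\delta(H)\ge m>1.
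\end{equation}
If a copy $H'\not\subseteq S$ of $H$ shares an edge with $S$, then \eqref{eq:balanced} also gives
\begin{equation}\label{eq:step}
f(S\cup H')=f(S)+f(H')-f(S\cap H')\le f(S),\quad\text{with equality only if $S\cap H'\cong K_2$.}
\end{equation}

Following~\cite{ks}, call a graph $T$ an \emph{$H$-cluster} if it has an edge, has no isolated vertices, and, whenever $E(T)$ is split into two non-empty parts, some copy of $H$ in $T$ has edges in both. Call $G$ \emph{$(k,H)$-minimal} if $G\cram(K_{1,k},H)$ but no proper subgraph of $G$ has this property. When $k$ and $H$ are understood, a colouring is \emph{good} if it has no monochromatic $K_{1,k}$ and no rainbow $H$.

\begin{fact}\label{fact:cluster}
For $k\ge2$, every $(k,H)$-minimal graph is an $H$-cluster.
\end{fact}

\begin{proof}
Such a graph has an edge and no isolated vertices. Suppose its edges are split into two non-empty parts so that each copy of $H$ lies within one part. By minimality both parts have good colourings, and using disjoint sets of colours gives a good colouring of the whole graph, a contradiction.
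\end{proof}

\begin{lemma}\label{lem:random}
There is $c>0$ for which the following hold.
\begin{itemize}
\item[(a)] If $p\le cn^{-1/m}$, then w.h.p.\ every $H$-cluster $T\subseteq G(n,p)$ has $m(T)\le m$.
\item[(b)] If $p=o(n^{-1/m})$, then w.h.p.\ every $H$-cluster $T\subseteq G(n,p)$ has $m(T)<m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be an $H$-cluster. Any subgraph $S\subseteq T$ with an edge can be grown into $T$ by repeatedly adding a copy of $H$ that shares an edge with the current graph. So $f(S)\ge f(T)$ by \eqref{eq:step}. Put $\theta=1/(h-2)$ for (a) and $\theta=0$ for (b). It then suffices to show that w.h.p.\ $G(n,p)$ contains no $H$-cluster $T$ with $f(T)\le-\theta$.

Grow such a $T$ from a single edge $S_0$, keeping a list of the edges in order of arrival. At step $i$, let $r_i$ be the position of the first listed edge that lies in a copy $H_i\subseteq T$ of $H$ with $H_i\not\subseteq S_{i-1}$, and set $S_i=S_{i-1}\cup H_i$. Note that $r_1\le r_2\le\cdots$. Stop at the first $\ell$ with $f(S_\ell)\le-\theta$. Then $\ell\ge1$ and $f(S_{\ell-1})\ge0$.

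Call step $i$ \emph{regular} if $S_{i-1}\cap H_i\cong K_2$. By \eqref{eq:step}, no step increases $f$, and an irregular step lowers it by at least $1/(h-2)$. Since $f(S_0)=2m-1$, the number of irregular steps is at most $(2m-1)(h-2)+1\le2q$.

We now count the isomorphism types of $S_\ell$ for a given $\ell$. Fix an order on $V(H)$ and an isomorphism $H\to H_i$ for each $i$. Number the vertices $1,2,\dots$ as they arrive, using the order on $V(H)$ within a step, and list the new edges of each step lexicographically. The numbered graph $S_\ell$ is determined by the following data.
\begin{itemize}
\item The non-decreasing sequence $r_1,\dots,r_\ell$ in $\{1,\dots,q\ell\}$: at most $2^{(q+1)\ell}$ choices.
\item The set of regular steps: at most $2^\ell$ choices.
\item For each regular step $i$, the oriented edge of $H$ that is glued to the $r_i$th edge: $2q$ choices.
\item For each irregular step, which vertices of $H$ are sent to which existing vertices: at most $(h\ell)^h$ choices, as there are fewer than $h\ell$ existing vertices.
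\end{itemize}
So there are at most $2^{(q+2)\ell}(2q)^\ell(h\ell)^{2qh}\le A^\ell$ types, for some constant $A=A(H)\ge1$.

Set $c=1/(2A)$ and write $p=\gamma n^{-1/m}$ with $\gamma\le c$. Every step adds an edge, so each type $S$ has $e(S)\ge\ell$. It therefore appears in $G(n,p)$ with probability at most
\[
n^{v(S)}p^{e(S)}=\gamma^{e(S)}n^{f(S)/m}\le\gamma^\ell n^{-\theta/m}.
\]
The probability that any type appears is thus at most $\sum_{\ell\ge1}(A\gamma)^\ell n^{-\theta/m}\le2A\gamma n^{-\theta/m}$. This tends to $0$ in (a) because $\theta>0$, and in (b) because $\gamma\to0$.
\end{proof}

\section{Constrained Ramsey}\label{sec:colouring}

We now show that $(k,H)$-minimal graphs are too dense to be among the clusters allowed by Lemma~\ref{lem:random}. For $k=3$, everything rests on the following lemma.

\begin{lemma}\label{lem:degrees}
Let $H$ have minimum degree $\delta\ge2$ and let $G$ be $(3,H)$-minimal. Then every vertex of $G$ has degree at least $2\delta-1$, and no two vertices of degree $2\delta-1$ are adjacent.
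\end{lemma}

\begin{proof}
Suppose that $\deg(u)\le2\delta-2$. Extend a good colouring of $G-u$ to the edges at $u$ using $\delta-1$ new colours, each at most twice. A rainbow copy of $H$ through $u$ would need $\delta$ colours at $u$. So the colouring is good, a contradiction.

Now suppose that $u$ and $v$ are adjacent and both have degree $2\delta-1$. Take a good colouring of $G-u-v$ and give $uv$ a new colour. Colour the other edges at $u$ and $v$ with one further set of $\delta-1$ new colours, using each twice at $u$ and twice at $v$. Any other vertex meets at most two newly coloured edges, so there is no monochromatic $K_{1,3}$. A rainbow copy of $H$ must contain $u$ or $v$. It needs $\delta$ colours there, so it contains the edge $uv$. But then at least $2\delta-1$ of its edges meet $\{u,v\}$, and these carry at most $\delta<2\delta-1$ colours. Again the colouring is good, a contradiction.
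\end{proof}

\subsection{Colouring statement when $H$ is not a triangle}

\begin{lemma}\label{lem:general}
If $H\ne K_3$ is strictly $2$-balanced and contains a cycle, then every $(3,H)$-minimal graph $G$ has $m(G)>m_2(H)$.
\end{lemma}

\begin{proof}
Write $h=v(H)\ge4$, $m=m_2(H)$ and $\delta=\delta(H)$, so that $\delta\ge m>1$ by \eqref{eq:delta}. Suppose that $m(G)\le m$. By Lemma~\ref{lem:degrees},
\[
v(G)=\sum_{xy\in E(G)}\Big(\frac1{\deg(x)}+\frac1{\deg(y)}\Big)\le e(G)\Big(\frac1{2\delta-1}+\frac1{2\delta}\Big),
\]
and therefore
\begin{equation}\label{eq:third}
m\ge\frac{e(G)}{v(G)}\ge\delta-\frac{\delta}{4\delta-1}>\delta-\frac13.
\end{equation}

Since $m(G)\le\delta$, any $s$ edges of $G$ cover at least $s/\delta$ vertices. By Hall's theorem we can assign each edge to one of its ends so that no vertex receives more than $\delta$ edges. That is, $G$ has an orientation with all out-degrees at most $\delta$ (a theorem of Hakimi~\cite{hakimi}).

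Number the out-edges at each vertex $x$ by $1,2,\dots$. For $1\le i\le\lfloor\delta/2\rfloor$, give those numbered $2i-1$ and $2i$ the colour $(x,i)$. If $\delta$ is odd, the edges numbered $\delta$ remain. They form a graph with out-degrees at most $1$, so each of its components has at most one cycle. Give all edges on these cycles one new colour, and every other remaining edge a colour of its own.

Each colour class has maximum degree at most $2$, so there is a rainbow copy of $H$. At most $\lfloor\delta/2\rfloor h$ of its edges have colours of the form $(x,i)$. Its other edges exist only if $\delta$ is odd, and they form a forest, so there are at most $h-1$ of them. Thus $e(H)\le\delta h/2$ if $\delta$ is even, and for either parity $e(H)\le(\delta+1)h/2-1$. The last bound gives
\[
m=\frac{e(H)-1}{h-2}\le\frac{\delta+1}2+\frac{\delta-1}{h-2}.
\]
This is incompatible with \eqref{eq:third}:
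\begin{itemize}
\item if $\delta\ge4$, then $h-2\ge\delta-1$ gives $m\le(\delta+3)/2\le\delta-1/2$;
\item if $\delta=3$, then either $h\ge5$ and $m\le8/3$, or $H=K_4$ and $m=5/2$;
\item if $\delta=2$, then $e(H)\le h$, so $m\le(h-1)/(h-2)\le3/2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Colouring statements when $H$ is a triangle}

\begin{lemma}\label{lem:four}
Every $(4,K_3)$-minimal graph $G$ has $m(G)>2$.
\end{lemma}

\begin{proof}
If $\deg(u)\le3$, then a good colouring of $G-u$ extends to $G$ by giving all edges at $u$ one new colour. So $\delta(G)\ge4$, and $m(G)\le2$ would force $G$ to be $4$-regular. By Petersen's theorem~\cite{petersen}, every $4$-regular graph is the union of two edge-disjoint $2$-factors. Colouring one red and the other blue is then good, a contradiction.
\end{proof}

For $k=3$ we use a vertex ordering. Given a $K_3$-cluster and any edge $v_1v_2$ in it, we can order the other vertices as $v_3,v_4,\dots$ so that each forms a triangle with two earlier vertices. Indeed, as long as the vertices chosen so far do not induce the whole cluster, some triangle has an edge among them and its third vertex outside. We call this a \emph{triangle ordering} with \emph{first edge} $v_1v_2$.

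\begin{lemma}\label{lem:three}
Every $(3,K_3)$-minimal graph $G$ has $m(G)\ge2$.
\end{lemma}

\begin{proof}
Write $N=v(G)$ and suppose that $e(G)\le2N-1$. By Lemma~\ref{lem:degrees}, all degrees are at least $3$ and the vertices of degree $3$ are pairwise non-adjacent; in particular $N\ge5$. By Fact~\ref{fact:cluster}, $G$ has a triangle ordering. Let $X$ consist of its last three vertices, and let $T=G-X$. Then $e(T)\ge2v(T)-3=2N-9$, so at most $8$ edges meet $X$.

If $X$ spans $j$ edges, then the degrees of its vertices sum to at most $8+j$. For $j=0,1,2,3$ they also sum to at least $9,10,10,11$, respectively. Hence $j\ge2$ and these bounds are attained, which has two consequences.
\begin{itemize}
\item $G[X]$ is a path $uvw$ or a triangle $uvw$, where the degrees of $u,v,w$ in $G$ are $3,4,3$ or $4,4,3$, respectively. Either way, $u$ has exactly two neighbours in $T$, and $w$ has at most two.
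\item $e(T)=2v(T)-3$. So $T$ is built from an edge by repeatedly joining a new vertex to the two ends of an existing edge, and is therefore itself a $K_3$-cluster.
\end{itemize}
Let $x$ and $y$ be the neighbours of $u$ in $T$. Call a vertex of $T$ \emph{full} if it is adjacent to all of $X$. Only $x$ and $y$ can be full, and we name them so that $x$ is full if $y$ is.

Take a new triangle ordering of $T$, whose first edge is $xy$ if $xy\in E(T)$ and is arbitrary otherwise. Since $e(T)=2v(T)-3$, each vertex from the third onwards has exactly two earlier neighbours. Give its two edges to these neighbours a common colour, used nowhere else. Then no triangle of $T$ is rainbow, as is seen at its last vertex. Complete the colouring as follows.
\begin{quote}
Colour \emph{blue} the first edge of $T$, the path $xuvw$ and, if $y$ is full, the edge $wy$.\\
Colour \emph{red} all other edges meeting $X$.
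\end{quote}

There is no monochromatic $K_{1,3}$. Indeed, no vertex meets three blue edges. The vertices $u$ and $v$ have degree at most $4$ and meet two blue edges, while $w$ has degree $3$ and meets a blue edge. A vertex of $T$ sends at most two edges to $X$ unless it is full, in which case one of its three edges to $X$ is blue.

It remains to check the triangles meeting $X$. Those with at least two vertices in $X$, and those containing the edge $xy$, use only red and blue. Any other has exactly one vertex in $X$, and its two edges at that vertex are red, because a vertex of $X$ that sends a blue edge to $T$ has no neighbours in $T$ besides $x$ and $y$. So the colouring is good, a contradiction.
\end{proof}

\subsection{Tightness when $k=3$}

\begin{lemma}\label{lem:tight}
Let $F$ be obtained by joining each vertex of a triangle to each of three independent vertices. Then $F\cram(K_{1,3},K_3)$.
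\end{lemma}

\begin{proof}
In a colouring with no monochromatic $K_{1,3}$, a vertex of degree $d$ is the centre of at most $\lfloor d/2\rfloor$ monochromatic paths with two edges. The degrees in $F$ are $5,5,5,3,3,3$, so there are at most nine such paths. Each lies in at most one triangle. As $F$ has ten triangles, one of them contains no such path and is rainbow.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:triangle}}

\begin{proof}
The $1$-statements are given by Theorem~\ref{thm:one}. For the $0$-statements, choose a strictly $2$-balanced $J\subseteq H$ with $m_2(J)=m_2(H)$, taking $J\ne K_3$ unless $H$ is exceptional. Let $k'=4$ if $J=K_3$ and $k\ge4$, and let $k'=3$ otherwise. If $G(n,p)\cram(K_{1,k},H)$, then also $G(n,p)\cram(K_{1,k'},J)$. In that case $G(n,p)$ contains a $(k',J)$-minimal graph $G$, which is a $J$-cluster by Fact~\ref{fact:cluster}.

In the setting of Theorem~\ref{thm:main}, Lemma~\ref{lem:general} or Lemma~\ref{lem:four} gives $m(G)>m_2(J)$. By Lemma~\ref{lem:random}(a), w.h.p.\ there is no such cluster when $p\le cn^{-1/m_2(H)}$. In the setting of Theorem~\ref{thm:triangle}, Lemma~\ref{lem:three} gives $m(G)\ge2=m_2(J)$. By Lemma~\ref{lem:random}(b), w.h.p.\ there is no such cluster when $p=o(n^{-1/2})$.

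Finally, the graph $F$ of Lemma~\ref{lem:tight} has $6$ vertices, $12$ edges and $36$ automorphisms. It contains no $K_5$, so each of its non-empty proper subgraphs $S$ has $e(S)<2v(S)$; that is, $F$ is strictly balanced. For a strictly balanced graph $F$ and $p=cn^{-v(F)/e(F)}$, the number of copies of $F$ in $G(n,p)$ converges in distribution to a Poisson variable with mean $c^{e(F)}/|\mathrm{Aut}(F)|$ \cite[Theorem~3.19]{jlr}. Hence the lower limit in Theorem~\ref{thm:triangle} is at least $1-\exp(-c^{12}/36)>0$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Section~\ref{sec:reduction} applies equally to $k=2$, which is the anti-Ramsey problem for proper colourings. Fact~\ref{fact:cluster} and Lemma~\ref{lem:random}(a) thus also recover \cite[Theorem~1.6]{bhhlm}: for strictly $2$-balanced $H$ containing a cycle, the $0$-statement for $p\le cn^{-1/m_2(H)}$ holds provided that every $G$ with $m(G)\le m_2(H)$ has a proper edge-colouring with no rainbow $H$. Kuperwasser~\cite{kuperwasser} verified this condition when $m_2(H)\ge19$. The colourings of Section~\ref{sec:colouring} repeat colours on adjacent edges, so they do not bear on the remaining cases of that problem.

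\end{document}
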